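\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[noabbrev,capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The persistence exponent of a random multiplicative function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be completely multiplicative, with independent uniform signs at the primes. How likely is it that no partial sum of $f$ up to $x$ is negative? Kalmynin bounded this probability from above by a small negative power of $\log x$. The best lower bound, due to Kucheriaviy, is $\exp(-(\log x)^{2-o(1)})$. We close this gap by proving that the probability is $(\log x)^{-\theta+o(1)}$ for a constant $\theta\in[1/8,\infty)$.
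\end{abstract}

\maketitle

\section{Introduction}

A \emph{random completely multiplicative function} $f$ is obtained by choosing independent uniform signs $f(p)$ at the primes and setting $f(mn)=f(m)f(n)$. Write $S(x)=\sum_{n\le x}f(n)$. This is the standard model for sums of Legendre symbols. By quadratic reciprocity and Dirichlet's theorem,
\[
P_x:=\P\big(S(N)\ge0\text{ for all }N\le x\big)
\]
is exactly the relative density of primes $q$ with $\sum_{n\le N}(\frac nq)\ge 0$ for all $N\le x$.

Real characters with nonnegative partial sums are of classical interest, because their Fekete polynomials and their $L$-functions have no zeros in $(0,1)$. Baker and Montgomery \cite{BM} proved that such characters have density zero. Quantitative versions are due to Kalmynin \cite{Kal} and to Klurman, Lamzouri and Munsch \cite{KLM}. The latter authors also report an upper bound for characters that saves a power of the logarithm, announced by Angelo, Soundararajan and Xu; we have not seen that work.

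For the random model, the best bounds known to us are
\[
\exp\left(-\frac{C(\log x)^2}{\log\log\log x}\right)\le P_x\le(\log x)^{-c+o(1)},\qquad c\approx0.0368 .
\]
The upper bound is from \cite{Kal}. The lower bound is due to Kucheriaviy \cite{Kuc}, who suggested that it could be improved substantially. He obtained it by forcing $f(p)=1$ for all $p\le(\log x)^{2+o(1)}$, and Angelo and Xu \cite{AX} showed that the exponent $2$ in this strategy cannot be lowered. We prove that $P_x$ decays like a definite power of $\log x$.

\begin{theorem}\label{th:main}
There is a constant $\theta$ with $1/8\le\theta<\infty$ such that
\[
P_x=(\log x)^{-\theta+o(1)}\qquad\text{as }x\to\infty .
\]
\end{theorem}

Our starting point is the work of Christo and Michelen \cite{CM} on the Bruhat order. They treat a large system of inequalities as a persistence event in which every geometric scale costs a constant factor. Their upper bound replaces the underlying variables by Gaussians. Their lower bound plants some room to spare, controls one scale at a time, and combines the scales with a correlation inequality. We follow this plan with the scales $\log p\approx2^l$, of which there are about $\log\log x$. The new difficulty is that our scales interact by convolution and not by addition.

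We prove a lower bound in \cref{sec:LB} (\cref{pr:LB}). In \cref{sec:UB} we prove an upper bound (\cref{pr:UB}) which says that $P_x$ is nearly submultiplicative in $\log x$. \cref{th:main} follows from the two.

\subsection{Proof outline}

Put $g(v)=e^{-v/2}S(e^v)$. Its Laplace transform is $F(s)/(s+\frac12)$, where $F(s)=\sum f(n)n^{-1/2-s}$. The primes in each scale contribute an independent term of bounded variance to $\log F$.

For the lower bound we give $f(p)$ the mean $a/\sqrt p$, where $a$ is a large constant. This costs a constant factor per scale and multiplies $F(s)$ by roughly $s^{-a}$. A saddle point computation, in the spirit of \cite{HT}, then shows that $g>0$ on a dyadic window unless the noise at nearby scales is unusually large. These exceptional events are not monotone, so the Lov\'asz local lemma takes the place of the correlation inequality in \cite{CM}.

For the upper bound we cut the primes at an intermediate scale. If $g\ge0$, then a smoothed sum built from the large primes alone is essentially nonnegative. After Gaussian replacement this is a scale invariant event. We move it down to the smallest scales and show that, at a small cost, it implies nonnegativity of the \emph{unsmoothed} sums of a new multiplicative function.

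This last step is the delicate one, because the signal and the noise have the same order of magnitude. The signal is large since a nonnegative function has its largest Laplace transform on the real axis, while $|F|$ is large somewhere off the axis. This comparison is also behind the sign changes found in \cite{Ay,AX}, and large values of such fields were studied by Harper \cite{Ha}. The noise is bounded by exposing the primes in increasing order, as in \cite{LTW}. Both estimates have to hold conditionally on a rare event. We arrange this by choosing the cut with the pigeonhole principle. A small extra bias then tips the balance in favour of the signal.

We do not determine $\theta$, and we expect that $\theta>1/8$. We also make no claim about the partial sums of a character up to its conductor.

\section{Preliminaries}

For a function or measure $\varphi$ we write $\wh\varphi(s)=\int e^{-sv}\varphi(dv)$. For a bounded interval $I\subset(0,\infty)$ put
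\[
F_I(s)=\prod_{\log p\in I}\big(1-f(p)p^{-1/2-s}\big)^{-1}.
\]
This is the transform of a finite signed measure on $[0,\infty)$. Let $g_U$ be the function with transform $F_{(0,U]}(s)/(s+\frac12)$, so that $g_U=g$ on $[0,U]$. For integers $T\ge0$ let
\[
P(T)=\P\big(g\ge0\text{ on }[0,2^T]\big).
\]
\emph{Block} $l$ is the set of primes with $2^{l-1}<\log p\le2^l$. We write $\kappa_\eta$ for the uniform density on $[0,\eta]$. Constants $c,C>0$ may change from line to line.

By independence, for $I\subset(0,U]$ and $\Re s\ge0$,
\begin{equation}\label{eq:moment}
\E|F_I(s)|^{\pm2}\ll(2+U)^C .
\end{equation}
We use two forms of the prime number theorem (see \cite{IK}). For $2\le U\le U'$,
\begin{equation}\label{eq:PNT}
\sum_{U<\log p\le U'}\frac1p=\log\frac{U'}U+O(e^{-c\sqrt U}),\qquad
\sum_{U<\log p\le U'}\frac1{p^{1+i\tau}}=\int_U^{U'}e^{-i\tau u}\frac{du}u+o(1).
\end{equation}
The second comes from the Vinogradov--Korobov zero-free region. It holds as $U\to\infty$, uniformly in $U'$ and in $|\tau|\le\exp(U^{4/3})$. Integration by parts gives
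\begin{equation}\label{eq:osc}
\int_U^{U'}e^{-(\sigma+i\tau)u}\frac{du}u\ll1\qquad\text{if }\sigma\ge0\text{ and }|\tau|U\ge1/2 .
\end{equation}

We will often bias the signs. The cost of doing so is as follows.

\begin{lemma}\label{lem:bias}
Let $\Q$ make the signs $f(p)$ independent with means $b_p$, finitely many of them nonzero. For every event $\cE$ and every $0<\eta<1$,
\[
\Q(\cE)\le\P(\cE)^{1-\eta}\exp\Big(\frac1{2\eta}\sum_pb_p^2\Big).
\]
\end{lemma}
\begin{proof}
Apply H\"older's inequality and $\E(d\Q/d\P)^{1/\eta}\le\prod_p\cosh(b_p/\eta)$.
\end{proof}

Finally we recall some standard inequalities. Bonami's inequality \cite{Bo} states that for $q\ge2$ and real $c_n$ supported on squarefree integers,
\begin{equation}\label{eq:bonami}
\Big\|\sum_nc_nf(n)\Big\|_{L^q(\P)}^2\le\sum_n(q-1)^{\omega(n)}c_n^2 .
\end{equation}
A polynomial $Q$ of degree at most $m$ satisfies, on any interval $I$,
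\begin{equation}\label{eq:poly}
\sup_I|Q'|\le\frac{2m^2}{|I|}\sup_I|Q|,\qquad\sup_IQ^2\le\frac{(m+1)^2}{|I|}\int_IQ^2 .
\end{equation}
The first bound is Markov's, and the second follows by expanding in Legendre polynomials. For centered Gaussian vectors $X,Y$, the Sudakov--Fernique inequality gives $\E\max X\ge\E\max Y$ if every increment of $X$ has at least the variance of the corresponding increment of $Y$. Gaussian concentration gives $\P(\max X\le\E\max X-t)\le e^{-t^2/2s^2}$ if all variances are at most $s^2$. See \cite[Ch.~2]{AT}.

\section{Lower bound}\label{sec:LB}

\begin{proposition}\label{pr:LB}
There is a constant $C$ such that $P(T)\ge e^{-CT}$ for all $T\ge1$.
\end{proposition}

Only a constant bias is needed here. We allow a growing bias in the next lemma for later use.

\begin{lemma}\label{lem:windows}
There are integers $a_0,n_0$ and a constant $c>0$ with the following property. Let $A\ge a_0$ and $n_1>n_0$ be integers, and put $a_l=\min\{\max\{a_0,l\},A\}$. Let $\Q$ make the signs independent with means $b_p$, where $b_p=1$ in the blocks $l\le n_0$ and $|\sqrt p\,b_p-a_l|\le1$ in block $l$ for $n_0<l\le n_1$. Then there are events $\cW_n$, $n_0<n\le n_1$, with $\cW_n$ determined by the blocks $l\le n$, such that:
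\begin{enumerate}
\item[(a)] on $\bigcap_n\cW_n$ we have $g\ge0$ on $[0,2^{n_1-1}]$, $\Q$-almost surely;
\item[(b)] $\Q(\cW_n^c)\le e^{-ca_n}$ for $n\le2A$, and $\sum_{n\le A}\Q(\cW_n^c)\le1/4$;
\item[(c)] if $A=a_0$, then $\Q(\bigcap_n\cW_n)\ge e^{-n_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \cref{pr:LB}]
We may assume $T\ge n_0$. Take $A=a_0$ and $n_1=T+1$, with $b_p=0$ beyond block $n_1$. Then $\sum b_p^2\ll T$. Combine (a) and (c) with \cref{lem:bias} for $\eta=1/2$.
\end{proof}

\subsection{Proof of \cref{lem:windows}}

We choose $c_0$ small, then $a_0$ large, then $n_0$ large in terms of $a_0$. Implied constants in this proof are absolute.

For $p$ in a block $l\le n_0$, lower both $f(p)$ and $b_p$ from $1$ to $\min\{1,a_l/\sqrt p\}$. The series $(1-bz)/(1-z)$ has nonnegative coefficients when $b\le1$. So the old function is the Dirichlet convolution of the new one with a nonnegative function, and it suffices to prove (a) for the new one. We use the new function from now on. Its partial sums are positive when $\log N\le2^{n_0}$. Put $\xi_p=f(p)-b_p$, which vanishes in the blocks $l\le n_0$.

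Fix $n>n_0$, and write $a=a_n\le n$, $V=2^n$ and $\kappa=\kappa_{e^{-V}}$. The aim is to show that $\kappa*g_V>0$ on $[V/4,V]$. Evaluating at $\log N+e^{-V}$ then gives $S(N)>0$ for $V/4\le\log N\le V/2$, as required for (a).

Let $\sigma$ be a multiple of $1/V$ in $[a/V,4a/V]$. Put $\phi(u)=e^{-\sigma u}(e^{-i\tau u}-1)$ and
\[
D(\tau)=\sum_{\log p\le V}\frac{b_p\phi(\log p)}{\sqrt p},\qquad
Z_j(\tau)=\sum_{2^j<\log p\le V}\frac{\xi_p\phi(\log p)}{\sqrt p},\qquad
\varrho(\tau)=\frac{\wh\kappa\,\wh g_V(\sigma+i\tau)}{\wh\kappa\,\wh g_V(\sigma)}.
\]
In $\log\varrho$, the higher prime powers contribute $O(|\tau|/\sigma)$. Their contribution also has real part at most $O(1)$, since $f(p)^2\ge0$. Hence
\begin{equation}\label{eq:rho}
\varrho=e^{D+Z_0+O(|\tau|/\sigma)}\quad(|\tau|\le\sigma),\qquad
|\varrho|\ll\varpi\,e^{\Re D+\Re Z_0}\quad(\tau\in\mathbb R),
\end{equation}
where $\varpi(\tau)=\min\{1,1/|\tau|,e^V/\tau^2\}$.

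\emph{The mean.} Suppose $|\tau|\le\sigma$. The function $\sum_pp^{-1-s}+\log s$ continues analytically to a neighbourhood of $0$, so
\[
a\sum_p\frac{\phi(\log p)}p=-a\log(1+i\tau/\sigma)+O(a|\tau|).
\]
We compare this with $D$, using $|\phi(u)|\le|\tau|ue^{-\sigma u}$ and $|a_l-a|\le|n-l|$. The primes with $\sqrt p<a_l$ contribute $O(|\tau|/\sigma)$ to the difference. The others contribute
\[
\ll|\tau|\sum_{l\le n}(n-l+1)2^le^{-\sigma2^{l-1}}+a|\tau|\sum_{l>n}2^le^{-\sigma2^{l-1}}\ll\frac{|\tau|}\sigma\log a .
\]
Therefore
\begin{equation}\label{eq:Dnear}
D(\tau)=-a\log(1+i\tau/\sigma)+O\big(|\tau|\sigma^{-1}\log a\big)\qquad(|\tau|\le\sigma).
\end{equation}

Split $\{|\tau|>\sigma\}$ into $I_0=\{|\tau|>1/2\}$ and the bands $I_j=\{\max(\sigma,2^{-j-1})<|\tau|\le2^{-j}\}$, where $j\ge1$ and $2^{-j}>\sigma$. Put $\ell_j=\log(2^{1-j}/\sigma)\ge\log2$. Every term of $\Re D$ is nonpositive. For $\tau\in I_j$ with $|\tau|\le e^{3V}$, keep only the primes with
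\[
U<\log p\le1/\sigma,\qquad U=\max\{1/(2|\tau|),\,4V^{3/4}\}.
\]
These have $\sqrt p\,b_p\ge a/2$. By \eqref{eq:PNT},
\[
-\Re D(\tau)\gg a\Big(\int_U^{1/\sigma}(1-\cos\tau u)\frac{du}u-o(1)\Big)\gg a\log\frac1{\sigma U}\gg a\ell_j .
\]

\emph{The events.} Hoeffding's lemma gives $\E_\Q e^{\Re Z_j}\le\exp(2\sum_{\log p>2^j}p^{-1-2\sigma})\ll e^{2\ell_j}$. Also $\int_{I_j}\varpi\ll\sigma e^{3\ell_j}$ and $\int_{|\tau|>e^{3V}}\varpi\ll e^{-2V}$. So there is an absolute $c_1>0$ such that
\[
K_j:=\int_{I_j}\varpi\,e^{\Re D+\Re Z_j}\,d\tau\qquad\text{satisfies}\qquad\E_\Q K_j\le\sigma e^{-2c_1a\ell_j}.
\]
Let $Y_l$ be the largest absolute value of a partial sum of $\xi_p/\sqrt p$ within block $l$. Define $\cW_n$ to be the event that
\[
Y_l\le c_0\sqrt a\ \text{ for all }l\le n,\qquad K_j\le\sigma e^{-c_1a\ell_j}\ \text{ for all }j\text{ and }\sigma .
\]
Each condition of the first kind fails with probability at most $2e^{-cc_0^2a}$, by Hoeffding's maximal inequality. Each condition of the second kind fails with probability at most $e^{-c_1a\ell_j}$. If $n\le2A$ then $n\le2a$, so a union bound proves (b).

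\emph{Proof of (a).} On $\cW_n$, partial summation shows that block $l$ contributes
\[
\ll c_0\sqrt a\,|\tau|2^l(1+\sigma2^l)e^{-\sigma2^{l-1}}
\]
to $Z_0$. Thus $Z_0\ll c_0\sqrt a\,|\tau|/\sigma$ everywhere, and $Z_0-Z_j\ll\sqrt a$ on $I_j$. By \eqref{eq:rho} and \eqref{eq:Dnear},
\[
\int_{\mathbb R}\big|\varrho(\tau)-(1+i\tau/\sigma)^{-a}\big|\,d\tau
\ll\sigma\int_0^1c_0\sqrt a\,t\,e^{-at^2/4+Cc_0\sqrt a\,t}\,dt+\sigma e^{-ca}\ll\frac{c_0\sigma}{\sqrt a}.
\]
Given $v\in[V/4,V]$, choose $\sigma$ with $|\sigma v-a|\le1$. By Stirling's formula,
\[
\frac1{2\pi}\int(1+i\tau/\sigma)^{-a}e^{i\tau v}\,d\tau=\frac{\sigma(\sigma v)^{a-1}e^{-\sigma v}}{(a-1)!}\gg\frac\sigma{\sqrt a}.
\]
So $\int\varrho(\tau)e^{i\tau v}d\tau>0$ if $c_0$ is small. By Laplace inversion, this integral is a positive multiple of $(\kappa*g_V)(v)$.

\emph{Proof of (c).} Now $a=a_0$ for every $n$. Take as bad events $\{Y_l>c_0\sqrt a\}$ for each $l$ and, for each pair $(j,n)$, the event that $K_j$ is too large for some $\sigma$. The latter depends only on the $n-j$ blocks $j+1,\dots,n$, and $(n-j)\log2\le\ell_j+\log(2a)$. So for large $a_0$, each bad event is attached to an interval of $r$ blocks and has probability at most $e^{-5r}$. At most two bad events are attached to any interval.

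Give such an event the weight $x=e^{-4r}$. At most $rr'$ intervals of length $r'$ meet a given interval of length $r$. Hence $\prod(1-x')\ge e^{-r}$, the product being over the neighbours of the event. The local lemma \cite[Lemma~5.1.1]{AS} applies, and shows that no bad event occurs with probability at least $\prod(1-x)\ge e^{-n_1}$. \qed

\section{Upper bound}\label{sec:UB}

\begin{proposition}\label{pr:UB}
There is a constant $C$ such that the following holds for large $T$, with $E=E(T)=\lceil CT^{39/40}\rceil$. For all integers $0\le T_1,T_2\le T$,
\[
P(T_1+T_2+E)\le e^{E}\,P(T_1)\min\{P(T_2),2^{-T_2/8}\}.
\]
\end{proposition}

The theorem follows by an almost-additivity argument of de Bruijn--Erd\H os type.

\begin{proof}[Proof of \cref{th:main}]
The function $q(T)=-\log P(T)$ is nondecreasing, and it is $O(T)$ by \cref{pr:LB}. Let $n$ be large and $T=\lfloor n^{41/40}\rfloor$, so that $E=E(T)=o(n)$ as $n\to\infty$. Iterating \cref{pr:UB} gives $q(r(n+E))\ge r(q(n)-E)$ whenever $r(n+E)\le T$. Hence $q(M)/M\ge q(n)/n-o(1)$ for all $M\in[T/3,T]$.

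For $M>T$ put $M'=\lfloor(M-E(M))/2\rfloor\in[M/3,M/2]$. \cref{pr:UB} gives $q(M)/M\ge q(M')/M'-O(M^{-1/40})$. We repeat this until we reach $[T/3,T]$, and the errors sum to $O(T^{-1/40})$. So $\liminf q(M)/M\ge q(n)/n-o(1)$, and therefore $q(T)/T$ converges. Call the limit $\theta\log2$. Taking $T_1=0$ and $T_2=T$ in \cref{pr:UB} gives $\theta\ge1/8$. Monotonicity of $P_x$ in $x$ finishes the proof.
\end{proof}

For the rest of the paper $T$ is large, and
\[
w=4\lceil T^{1/20}\rceil,\quad\eps=w^{-1/2},\quad A=w^4,\quad J=\lceil T/w^3\rceil,\quad m=T^4,\quad\delta=e^{-T^3},\quad\Omega=\delta^{-2}.
\]
Note that $\eps T\asymp T^{39/40}$, and that $2^{w/4}$ exceeds every fixed power of $T$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(\exp(-cT^{3/2}))$. By \cref{lem:bias}, such events stay overwhelming under any bias with $\sum b_p^2\ll T$. By Markov's inequality, a nonnegative variable is w.o.p.\ at most $e^{T^{3/2}}$ times its mean. We use both facts freely.

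We now define the Gaussian model. Let $W$ be real white noise on $(0,\infty)$ with intensity $du/u$, and put
\[
N_I(s)=\int_Ie^{-su}\,W(du),\qquad\Phi_I(s)=\exp\Big(N_I(s)+\frac12\int_Ie^{-2su}\frac{du}u\Big).
\]
Given $L_0>0$, set
\[
L_j=2^{jw}L_0\quad(0\le j\le J),\qquad L_j'=2^{w/4}L_j,\qquad V=2^{T_2+1}L_J .
\]
Let $k_j$ be the Gamma density with $\wh k_j(s)=(1+L_j's)^{-m}$. Cut $(L_j,V]$ into intervals of length $L_j$. Let $\cG_j$ be generated by the integrals against $W$, over these intervals, of polynomials of degree at most $m$. Then $\cG_{j+1}\subset\cG_j$.

Define $\Phi_j^*$ in the same way as $\Phi_{(L_j,V]}$, but with $N_{(L_j,V]}(s)$ replaced by its conditional expectation given $\cG_j$. Put
\[
G_j^*(v)=\frac1{2\pi}\int_{|\tau|\le1/L_j}\wh k_j(i\tau)\Phi_j^*(i\tau)e^{i\tau v}\,d\tau,
\]
\[
\cA_j=\big\{G_j^*\ge-e^{-T^2}/L_j\text{ on }[0,V]\big\},\qquad\cB_j=\bigcap_{l=j}^J\cA_l .
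\]
Then $\cB_j\in\cG_j$ and $\cB_j\subset\cB_{j+1}$. Since $du/u$ is dilation invariant, $\P(\cB_j)$ does not depend on $L_0$. The next two lemmas compare these events with $P$, one in each direction.

\begin{lemma}\label{lem:necessary}
With $E_0=(J+1)w+1$, we have $P(T_1+T_2+E_0)\le2P(T_1)\,\P(\cB_0)$.
\end{lemma}

\begin{lemma}\label{lem:sufficient}
Suppose that $j<J$ satisfies $\P(\cB_j)\ge e^{-O(T)}$ and $\P(\cB_{j+1})\le e^{O(w^3)}\P(\cB_j)$. Then
\[
\P(\cB_j)\le e^{O(\eps T)}\min\{P(T_2),2^{-T_2/8}\}.
\]
\end{lemma}

\begin{proof}[Proof of \cref{pr:UB}]
By \cref{lem:necessary} and \cref{pr:LB}, $\P(\cB_0)\ge e^{-O(T)}$. Since $\P(\cB_J)\le1$, some $j<J$ has $\P(\cB_{j+1})/\P(\cB_j)\le e^{O(T/J)}=e^{O(w^3)}$. Apply \cref{lem:sufficient} to this $j$, and use $\P(\cB_0)\le\P(\cB_j)$ and $E_0\ll\eps T$.
\end{proof}

\subsection{Proof of \cref{lem:necessary}}

We first couple the signs with $W$. The coupling allows a bias, which will be used in the next subsection.

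\begin{lemma}\label{lem:coupling}
Let $L=L_{j}\ge2^w$ and $V\le2^{3T}$. Let $a:(L,V]\to\mathbb R$ have supremum norm and total variation at most $m^2$, with $\int_L^Va(u)^2\,du/u\ll T$. Suppose the signs with $L<\log p\le V$ are independent with means $a(\log p)/\sqrt p$. They can be coupled with $W$ so that the following hold w.o.p.
\begin{enumerate}
\item[(a)] For all intervals $I\subset(L,V]$ and all $s$ with $\Re s\ge0$ and $|s|\le\Omega$,
\[
\log F_I(s)=\log\Phi_I(s)+\int_Ie^{-su}a(u)\frac{du}u+O(e^{-T^4}).
\]
\item[(b)] For $j\le l\le J$, the function $G_l$ on $[0,\infty)$ with transform
\[
\wh k_l(s)\,F_{(L_l,V]}(s)\exp\Big(-\int_{L_l}^Ve^{-su}a(u)\frac{du}u\Big)
\]
satisfies $\sup|G_l|\le e^{O(T^{3/2})}$ and $\sup|G_l-G_l^*|\le e^{-T^3}$.
\end{enumerate}
If $j<J$, we may also arrange that the signs with $\log p\le L_{j+1}$ are independent of $W$ on $(L_{j+1},V]$.
\end{lemma}
\begin{proof}
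By Skorokhod embedding, the partial sums of $(f(p)-b_p)/\sqrt p$ are the values of a Brownian motion at random times. The increments of these times are independent, with means $(1-b_p^2)/p$ and second moments $O(p^{-2})$. By Kolmogorov's inequality and \eqref{eq:PNT}, w.o.p.\ the time corresponding to $L<\log p\le u$ is $\log(u/L)+O(e^{-c\sqrt L})$ for all $u\le V$.

Let $N_{(L,u]}(0)$ be the Brownian motion at time $\log(u/L)$; this defines $W$. By the modulus of continuity, w.o.p.\ the partial sums equal $N_{(L,u]}(0)+O(e^{-c\sqrt L})$. The means and the prime squares are handled by \eqref{eq:PNT}, and higher prime powers contribute $O(e^{-L/2})$. Partial summation multiplies these errors by $O(m^2V\Omega)$. Since $L\ge2^w$, this proves (a). For the final assertion, use independent Brownian motions on the two ranges.

For (b), use Fourier inversion. The exponential factor is $e^{O(T)}$, so \eqref{eq:moment} gives the bound on $G_l$. It also shows that w.o.p.\ the frequencies $|\tau|>1/L_l$ contribute at most $2^{-m}e^{O(T^{3/2})}$.

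For $|\tau|\le1/L_l$, part (a) replaces the Euler product and the exponential factor by $\Phi_{(L_l,V]}$. For such $\tau$, Taylor's theorem approximates $e^{-i\tau u}$ to within $1/m!$ by a polynomial of degree $m$ on each interval of length $L_l$. So $N_{(L_l,V]}(i\tau)$ is within $O(\sqrt T/m!)$ in $L^2$ of its conditional expectation given $\cG_l$. Hence $\E|\Phi_{(L_l,V]}(i\tau)-\Phi_l^*(i\tau)|\le e^{O(T)}/m!$. Integrate over $\tau$ and apply Markov's inequality.
\end{proof}

Next we show that the small primes act essentially as a positive constant on the wide kernel $k_j$.

\begin{lemma}\label{lem:smoothing}
Let $2^w\le L_j\le2^{3T}$, and let $\Psi$ be either $1/\wh g_{L_j}$ or $\wh\kappa_\delta\,\wh g_{L_j}$. Let $\psi$ be the function on $[0,\infty)$ with transform $\wh k_j\Psi$. Then w.o.p.\ $\Psi(0)=e^{O(T^{3/2})}$ and
\[
|\psi(v)-\Psi(0)k_j(v)|\le\tfrac12\Psi(0)k_j(v)+e^{-T^3}\qquad\text{for all }v\ge0 .
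\]
\end{lemma}
\begin{proof}
Drop the index $j$. By Hoeffding's maximal inequality, w.o.p.\ $|\sum_{\log p\le u}f(p)/\sqrt p|\le T^{3/2}$ for all $u\le L$. This gives the estimate for $\Psi(0)$. By partial summation it also gives $\Psi'/\Psi\ll T^{3/2}L$ on $|s|\le1/L$. Thus $\Psi(s)=(1+o(1))\Psi(0)$ for $|s|\le3m/L'$.

Put $\rho=m/\max\{v,L'\}$ and $\sigma=\rho-1/L'$. We have
\[
\psi(v)-\Psi(0)k(v)=\frac1{2\pi i}\int\wh k(s)\big(\Psi(s)-\Psi(0)\big)e^{sv}\,ds .
\]
Integrate along $\Re s=\sigma$ for $|\tau|\le m/L'$ and along $\Re s=0$ for $|\tau|>m/L'$, with two horizontal segments joining the pieces. The middle piece contributes
\[
o(\Psi(0))\cdot(L'\rho)^{-m}e^{\sigma v}\rho/\sqrt m .
\]
For $v\ge L'$ this is $o(\Psi(0)k(v))$, by Stirling's formula. For $v<L'$ it is at most $(e/m)^me^{O(T^{3/2})}$. On the rest of the contour, $|e^{sv}|\le e^m$ and $|\wh k(s)|\le(L'|\tau|)^{-m}\le m^{-m}$. By \eqref{eq:moment}, w.o.p.\ this part is also at most $(e/m)^me^{O(T^{3/2})}$, uniformly in $v$.
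\end{proof}

\begin{proof}[Proof of \cref{lem:necessary}]
Take $L_0=2^{T_1+w}$, so that $V=2^{T_1+T_2+E_0}$. Apply \cref{lem:coupling} with $j=0$ and $a=0$, independently of the signs with $\log p\le L_0$. Then $G_l=\psi_l*g_V$, where $\wh\psi_l=\wh k_l/\wh g_{L_l}$. By \cref{lem:smoothing}, w.o.p.\ $\psi_l\ge-e^{-T^3}$ for all $l$. By Plancherel's theorem and \eqref{eq:moment}, w.o.p.\ $\int_0^V|g|\le e^{O(T^{3/2})}$.

Suppose that these bounds hold and that $g\ge0$ on $[0,V]$. Then $G_l\ge-e^{-T^3/2}$ on $[0,V]$ for every $l$, so $\cB_0$ holds by \cref{lem:coupling}(b). Moreover $\cB_0$ is independent of the event that $g\ge0$ on $[0,2^{T_1}]$. Hence
\[
P(T_1+T_2+E_0)\le P(T_1)\,\P(\cB_0)+O(e^{-cT^{3/2}}).
\]
By \cref{pr:LB}, the error term is at most half of the left side.
\end{proof}

\subsection{Proof of \cref{lem:sufficient}}

Choose $L_0$ so that $L_j=2^A$, and write
\[
L=L_j,\qquad L'=2^{w/4}L,\qquad\lambda=2^{w/2}L,\qquad\Lambda=L_{j+1}=2^wL,\qquad k=k_j .
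\]
We need four lemmas, which are proved in the remaining subsections. The first says that a tiny bias can imitate the kernel $k*k$ at low frequencies.

\begin{lemma}\label{lem:synthesis}
There is a function $h$, equal to a real polynomial of degree at most $m$ on $(L,\lambda]$ and to zero elsewhere, such that $|h|\le1/(10\lambda)$ and
\[
\wh k(s)^2e^{-\wh h(s)}=1+O(e^{-T^4})\qquad\text{for }|s|\le1/\lambda .
\]
\end{lemma}

The second says that $\cB_{j+1}$ has little effect on frequencies above $1/\lambda$.

\begin{lemma}\label{lem:decouple}
Assume that $\P(\cB_{j+1})\ge e^{-O(T)}$.
\begin{enumerate}
\item[(a)] For $L\le U\le V$ and $|\tau|\ge1/\lambda$, we have $\E\big[\mathbf 1_{\cB_{j+1}}e^{2\Re N_{(L,U]}(i\tau)}\big]\ll U\,\P(\cB_{j+1})$.
\item[(b)] For $\Lambda/16\le U\le V$, let $\cM_U$ be the event that
\[
\max_{1/\lambda\le\tau\le2/\lambda}\Re N_{(L,V]}(T^3/U+i\tau)\ge(1-\eps/4)\log(U/\lambda)-CA/\eps .
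\]
If $C$ is large enough, then $\P(\cB_{j+1}\setminus\cM_U)\ll e^{-A}\,\P(\cB_{j+1})$.
\end{enumerate}
\end{lemma}

The third converts mean square bounds into uniform ones. Fix a set $\cU$ of $O(T^5)$ points $L=U_0<U_1<\dots<U_r=V$ whose consecutive ratios are at most $1+1/m$.

\begin{lemma}\label{lem:sup}
Let $H_L$ be a real function on $\mathbb R$, determined by the signs with $\log p\le L$, whose transform $\wh H_L(i\tau)$ is bounded and supported on $|\tau|\le\Omega$. Define $H_U$ by
\[
\wh H_U(i\tau)=\wh H_L(i\tau)\prod_{L<\log p\le U}\big(1+f(p)p^{-1/2-i\tau}\big).
\]
Then w.o.p.
\[
\sup_{0\le v\le V}|H_V(v)|\le\int|\wh H_L(i\tau)|\,d\tau+T^8\max_{U\in\cU}\frac{\|H_U\|_2}{\sqrt U}.
\]
\end{lemma}

The fourth disposes of very short intervals.

\begin{lemma}\label{lem:short}
W.o.p., $|S(y)-S(x)|\le e^{-T^2}\sqrt x$ whenever $e^L\le x\le e^V$ and $x\le y\le(1+2\delta)x$.
\end{lemma}

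\begin{proof}[Proof of \cref{lem:sufficient}]
\emph{The bias.} Let $\alpha=A$ on $(L,\Lambda]$ and $\alpha=\eps$ on $(\Lambda,V]$, and put $a(u)=\alpha(u)+uh(u)$. Define $\Q$ by the following means:
\begin{itemize}
\item $b_p=1$ in the blocks $l\le n_0$;
\item $b_p=a_l/\sqrt p$ in the blocks $n_0<l\le A$, with $a_l$ as in \cref{lem:windows};
\item $b_p=a(\log p)/\sqrt p$ for $L<\log p\le V$, and $b_p=0$ beyond.
\end{itemize}
Then $\sum b_p^2\ll A^3+\eps^2T\ll\eps^2T$, and \cref{lem:windows} applies with $n_1=A+w$. Couple the signs above $L$ with $W$ by \cref{lem:coupling}, independently of the signs below $L$. We write $\Q$ also for the joint law. Put $G=G_j$ and $\Psi=\wh\kappa_\delta\,\wh g_L$, and let $\|\Psi\|_1,\|\Psi\|_2$ denote norms on the imaginary axis.

\emph{The good event.} Put $B=\sum_{\log p\le L}b_p/\sqrt p\ge0$. Since $\sum_{\log p\le L}1/p\ll A$, we have $\E_\Q|F_{(0,L]}(i\tau)|^2\le e^{2B+O(A)}$. By Chebyshev's inequality, $\Psi(0)\ge e^{B-A}$ with probability $1-o(1)$. Also $\int|\wh\kappa_\delta(i\tau)/(\frac12+i\tau)|\,d\tau\ll T^3$. Together with \cref{lem:windows}(b), this shows that with probability at least $1/2$,
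\begin{equation}\label{eq:small}
\cW_n\text{ holds for all }n\le A,\qquad\Psi(0)\ge e^{-A},\qquad\|\Psi\|_1+\|\Psi\|_2\le e^{O(A)}\Psi(0).
\end{equation}
This event is independent of $W$. Consider three further requirements:
\begin{enumerate}
\item[(i)] $\cW_n$ holds for $A<n\le A+w$;
\item[(ii)] $\cM_U$ holds for every power of two $U\in[\Lambda/16,V]$;
\item[(iii)] $\int_{|\tau|\ge1/\lambda}|\Psi(i\tau)|^2e^{2\Re N_{(L,U]}(i\tau)}\,d\tau\le e^AU\|\Psi\|_2^2$ for every $U\in\cU$.
\end{enumerate}
The probability that $\cB_{j+1}$ holds and one of these fails is at most $e^{-cA}\P(\cB_{j+1})$. For (i) this follows from \cref{lem:windows}(b), because (i) is independent of $\cB_{j+1}$. For (ii) it is \cref{lem:decouple}(b). For (iii), condition on $\Psi$ and use \cref{lem:decouple}(a) with Markov's inequality.

Let $\cE$ be the event that $\cB_j$, \eqref{eq:small} and (i)--(iii) hold, along with all the overwhelming events used below. Since $A=w^4$, the hypotheses on $j$ give
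\begin{equation}\label{eq:good}
\Q(\cE)\ge\tfrac12\P(\cB_j)-e^{-cA}\P(\cB_{j+1})-O(e^{-cT^{3/2}})\ge\tfrac14\P(\cB_j).
\end{equation}
We claim that $g\ge0$ on $[0,V/2]$ when $\cE$ holds. \cref{lem:windows}(a) covers $[0,\Lambda/2]$. For the rest, \cref{lem:short} reduces the claim to
\begin{equation}\label{eq:goal}
(\kappa_\delta*g_V)(v)\ge1\qquad\text{for }\Lambda/2\le v\le V .
\end{equation}

Let $\Gamma$ be the positive measure with $\wh\Gamma(s)=\exp(\int_L^Ve^{-su}\alpha(u)\,du/u)$, and let $\wh\psi=\wh k\Psi$. The transform of $\kappa_\delta*g_V$ splits exactly as
\begin{equation}\label{eq:split}
\Psi F_{(L,V]}=\wh\psi\,\wh\Gamma\,\wh G+\Psi F_{(L,V]}\big(1-\wh k^2e^{-\wh h}\big).
\end{equation}
We call the two terms the signal and the noise.

\emph{The signal.} By $\cA_j$ and \cref{lem:coupling}(b), $G\ge-e^{-T^2}$ on $[0,V]$. Let $U\in[\Lambda/16,V]$ be a power of two, and let $s=T^3/U+i\tau$ with $\tau$ supplied by $\cM_U$. Then $|\wh k(s)|\ge1/2$, and $\Re\int_L^Ve^{-2su}du/u\ge-O(1)$ by \eqref{eq:osc}. So \cref{lem:coupling}(a) gives
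\begin{equation}\label{eq:large}
|\wh G(s)|\ge e^{-O(A/\eps)}(U/\lambda)^{1-\eps/4}.
\end{equation}
On the other hand, $|\wh G(s)|\le\int_0^UG^++O(Ve^{-T^2})$, because $\sup|G|\le e^{O(T^{3/2})}$ and $|e^{-sU}|=e^{-T^3}$. Hence $\int_0^UG^+$ also satisfies the lower bound in \eqref{eq:large}.

Next we bound the density of $\Gamma$ from below at a point $y\in[\Lambda/4,V]$. Differentiating $\wh\Gamma$ gives $y\,\Gamma(dy)=(\alpha*\Gamma)(y)\,dy$. So the density is at least $\eps y^{-1}\Gamma([0,y/2])$. The measure $\Gamma$ dominates the measure obtained by restricting $\alpha$ to $u\le y/(4A)$. After normalization, the latter is a compound Poisson law with mean at most $y/4$. By Markov's inequality, the density of $\Gamma$ at $y$ is therefore at least
\[
\frac\eps{2y}\exp\Big(\int_L^{y/(4A)}\alpha(u)\frac{du}u\Big)\ge e^{-O(A\log A)}\,2^{Aw}\,\frac{(y/\Lambda)^\eps}y .
\]

Now let $v\in[\Lambda/2,V]$, and take $U\in(v/8,v/4]$. By \cref{lem:smoothing}, $\psi\ge\frac12\Psi(0)k-e^{-T^3}$, and at least half of the mass of $k$ lies in $[0,v/4]$. The total mass of $\Gamma$ is $e^{O(T)}$, so the negative parts of $\psi$ and $G$ change $(\psi*\Gamma*G)(v)$ by $O(e^{-T^2/2})$. We conclude that
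\begin{equation}\label{eq:signal}
(\psi*\Gamma*G)(v)\ge\Psi(0)\,2^{Aw}e^{-O(A/\eps)}\,\frac{(v/\Lambda)^\eps(v/\lambda)^{1-\eps/4}}v\ge\Psi(0)\,2^{Aw}e^{-O(A\sqrt w)}.
\end{equation}

\emph{The noise.} We apply Fourier inversion to the second term of \eqref{eq:split}. On the imaginary axis, $|1-\wh k^2e^{-\wh h}|\le3$. The frequencies $|\tau|\le1/\lambda$ contribute $O(e^{-T^2})$ w.o.p., by \cref{lem:synthesis} and \eqref{eq:moment}. So do the frequencies $|\tau|>\Omega$, by \eqref{eq:moment} and $|\wh\kappa_\delta(i\tau)|\le2/(\delta|\tau|)$. What remains is $H_V(v)$, in the notation of \cref{lem:sup}, where
\[
\wh H_L(i\tau)=\mathbf 1_{1/\lambda<|\tau|\le\Omega}\,\big(\Psi\cdot(1-\wh k^2e^{-\wh h})\big)(i\tau)\prod_{L<\log p\le V}(1-p^{-1-2i\tau})^{-1}.
\]
For $1/\lambda<|\tau|\le\Omega$ we have
\[
|\wh H_U(i\tau)|\le3|\Psi(i\tau)|\,|F_{(L,U]}(i\tau)|\prod_{U<\log p\le V}|1-p^{-1-2i\tau}|^{-1}.
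\]
We estimate this by \cref{lem:coupling}(a) and the first formula in \eqref{eq:PNT}. The resulting deterministic integrals are bounded trivially on $(L,\lambda]$, and by \eqref{eq:osc} beyond $\lambda$. Since $(\lambda/L)^A=2^{Aw/2}$, we obtain
\[
|\wh H_U(i\tau)|\le2^{Aw/2}e^{O(A)}|\Psi(i\tau)|\,e^{\Re N_{(L,U]}(i\tau)}.
\]
By (iii), \eqref{eq:small}, Plancherel's theorem and \cref{lem:sup},
\[
\sup_{0\le v\le V}|H_V(v)|\le\Psi(0)\,2^{Aw/2}e^{O(A)} .
\]
This is far smaller than \eqref{eq:signal}. As $\Psi(0)\ge e^{-A}$, we have proved \eqref{eq:goal}.

\emph{Conclusion.} Since $V/2\ge2^{T_2}$, the claim and \cref{lem:bias} with $\eta=\eps$ give $\Q(\cE)\le P(T_2)^{1-\eps}e^{O(\eps T)}$. By \eqref{eq:good} and \cref{pr:LB}, we get $\P(\cB_j)\le e^{O(\eps T)}P(T_2)$.

For the other bound, put $\sigma=T^3/V$ and $t=\log(V/L)\ge T_2\log2$. On $\cE$ we have $|\wh G(\sigma+i\tau)|\le\wh G(\sigma)+O(Ve^{-T^2})$ for all $\tau$. Moreover $\wh G(\sigma)\le2\exp(N_{(L,V]}(\sigma)+t/2)$. So \eqref{eq:large} with $U=V$ forces
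\[
N_{(L,V]}(\sigma)\ge t/2-O(\eps T).
\]
The left side is a centered Gaussian with variance at most $t$. Hence $\Q(\cE)\le e^{-t/8+O(\eps T)}$, and \eqref{eq:good} completes the proof.
\end{proof}

\subsection{Proof of \cref{lem:synthesis}}

On polynomials $Q$ of degree at most $m$, consider the functional
\[
Q\longmapsto2m\sum_{r=1}^m\frac{(L')^r}rQ^{(r)}(0).
\]
By \eqref{eq:poly}, $|Q^{(r)}(0)|\le(2m^2/\lambda)^r\sup_{[0,\lambda]}|Q|$. Since $2m^2L/\lambda\le1/2$, the same inequality gives $\sup_{[0,\lambda]}|Q|\le2\sup_{[L,\lambda]}|Q|$. So the functional has norm $O(m^42^{-w/4}\lambda^{-1/2})$ with respect to $L^2[L,\lambda]$.

Let $h$ be the polynomial that represents it in this space. By \eqref{eq:poly} again, $|h|\ll m^52^{-w/4}/\lambda$ on $[L,\lambda]$. Taking $Q(u)=u^r$ shows that $\wh h(s)$ and $2\log\wh k(s)=2m\sum_{r\ge1}(-L's)^r/r$ have the same Taylor coefficients up to order $m$. For $|s|\le1/\lambda$, the two tails are $O(1/m!)$ and $O(m2^{-wm/4})$. \qed

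\subsection{Proof of \cref{lem:decouple}}

Let $\sigma\ge0$ and $|\tau|\ge1/\lambda$. Write $\Re N_{(L,U]}(\sigma+i\tau)=X_\tau+Y_\tau$, where $X_\tau$ is the conditional expectation given $\cG_{j+1}$. The process $Y$ is independent of $\cG_{j+1}$. The variance of $X_\tau$ is the sum, over the intervals $I=(n\Lambda,(n+1)\Lambda]\subset(\Lambda,V]$, of
\[
\sup_{\deg Q\le m}\Big(\int_{I\cap(0,U]}e^{-\sigma u}\cos(\tau u)\,Q(u)\frac{du}u\Big)^2\Big/\int_IQ^2\frac{du}u .
\]
The total variation of $Q$ on $I$ is at most $2m\sup_I|Q|$, and $e^{-\sigma u}/u$ is monotone. So integration by parts bounds the first integral by $O(m\sup_I|Q|/(|\tau|n\Lambda))$. By \eqref{eq:poly}, the quotient is $O(m^4/(n\tau^2\Lambda^2))$. Summing over $n$ gives
\begin{equation}\label{eq:varX}
\operatorname{Var}X_\tau\ll m^4T2^{-w}\le T^{-10}.
\end{equation}

For (a), take $\sigma=0$. By \eqref{eq:varX}, $\E[\mathbf 1_{\cB_{j+1}}e^{2X_\tau}]\le e^2\P(\cB_{j+1})+O(e^{-T^2})\ll\P(\cB_{j+1})$. By \eqref{eq:osc},
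\[
\E e^{2Y_\tau}\le\exp\Big(\int_L^U(1+\cos2\tau u)\frac{du}u\Big)\ll\frac UL\cdot\frac\lambda L\le U .
\]
Multiplying the two bounds proves (a).

For (b), put $\sigma=T^3/U$ and $\ell=\log(1/(\sigma\lambda))$, so that $0\le\ell\ll T$. Let $R_\tau=\Re N_{(L,V]}(\sigma+i\tau)$, which has variance $O(\ell+w)$. For distinct $\tau,\tau'\in[1/\lambda,2/\lambda]$, expanding the square and using \eqref{eq:osc} gives
\[
\E(R_\tau-R_{\tau'})^2\ge\int_{1/|\tau-\tau'|<u\le V}e^{-2\sigma u}(\cos\tau u-\cos\tau'u)^2\frac{du}u\ge\log\frac{|\tau-\tau'|}\sigma-O(1).
\]

Let $b=2^w$, let $K$ be a large constant, and put $r=\lfloor\ell/\log(Kb)\rfloor$. Consider the $b^r$ points
\[
\tau=\lambda^{-1}\Big(1+\sum_{l=1}^rd_l(Kb)^{-l}\Big),\qquad d_l\in\{0,\dots,b-1\}.
\]
If the digits of two such points first differ in position $l$, then $|\tau-\tau'|\ge(Kb)^{-l}/(2\lambda)$. For large $K$ it follows that $\E(R_\tau-R_{\tau'})^2\ge(r-l)\log b$.

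These are exactly the increments of a $b$-ary branching random walk with $r-1$ generations and Gaussian steps of variance $\frac12\log b$. Choosing the best child in each generation shows that the expected maximum of this walk is at least $(r-1)(\log b-O(\log w))$ when $r\ge1$. By the Sudakov--Fernique inequality, the maximum of $R_\tau$ over our points satisfies
\[
\E\max_\tau R_\tau\ge\ell-O\Big(\frac{\ell\log w}w+w\Big).
\]
By Gaussian concentration, except with probability $e^{-A}$ the maximum is at least its mean minus $O(\sqrt{A(\ell+w)})$. This loss is at most $\eps\ell/8+O(A/\eps)$. Since $\ell=\log(U/\lambda)-3\log T$, the maximum then exceeds the threshold in $\cM_U$ by at least $2$, provided $C$ is large.

Finally decompose $R=X+Y$ as above. By \eqref{eq:varX}, w.o.p.\ $|X_\tau|\le1$ at all $b^r\le e^{O(T)}$ points. So $\max Y_\tau$ exceeds the threshold by at least $1$, except with probability $O(e^{-A})$. This event is independent of $\cB_{j+1}$, and together with $\max|X_\tau|\le1$ it implies $\cM_U$. \qed

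\subsection{Proof of \cref{lem:sup}}

Let $U<U'$ be consecutive points of $\cU$. Condition on the signs with $\log p\le U$, and write $H=H_U$. Then
\[
H_{U'}(v)-H(v)=\sum_{n>1}\frac{f(n)}{\sqrt n}H(v-\log n),
\]
where $n$ runs over squarefree products of primes with $U<\log p\le U'$.

Cut the line into intervals $I$ of length $1/\Omega$. By \eqref{eq:PNT}, the primes of our range with $\log p$ in any one such interval have $\sum1/p\ll1/(\Omega U)$. Also
\[
\sup_IH^2\le2\Omega\int_IH^2+2\Omega^{-1}\int_I(H')^2,
\]
and $\|H'\|_2\le\Omega\|H\|_2$. Hence $\sum_pH(y-\log p)^2/p\ll\|H\|_2^2/U$ for every $y$.

Apply \eqref{eq:bonami} with $q=m$, and factor one prime out of each $n$. Since $m\sum_{U<\log p\le U'}1/p\le2$, we get
\[
\|H_{U'}(v)-H(v)\|_{L^m(\P)}^2\ll\frac{m\|H\|_2^2}U\prod_{U<\log p\le U'}\Big(1+\frac mp\Big)\ll\frac{m\|H\|_2^2}U .
\]
So the increment at $v$ is $O(T^2\|H_U\|_2/\sqrt U)$, except with probability $e^{-m}$. Take a union bound over $\cU$ and over the $e^{O(T^3)}$ multiples of $\Omega^{-2}$ in $[0,V]$, and sum the $O(T^5)$ increments. At the start we have $\sup|H_L|\le\int|\wh H_L|$. Between grid points we use $|H_V'|\le\Omega^{3/2}\|H_V\|_2$. \qed

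\subsection{Proof of \cref{lem:short}}

Write each integer as $nr^2$ with $n$ squarefree. The integers in $(x,y]$ with $n\le1/\delta$ number at most
\[
\sum_{n\le1/\delta}\big(\delta\sqrt{x/n}+1\big)\ll\sqrt{\delta x}.
\]
Let $S^\flat(z)$ be the sum of $f(n)$ over squarefree $n\in(1/\delta,z]$. The other integers contribute $\sum_{r\le\sqrt y}(S^\flat(y/r^2)-S^\flat(x/r^2))$. Since $\sum_{r\le\sqrt y}1/r\ll V$, it suffices to show that w.o.p.
\[
|S^\flat(z')-S^\flat(z)|\ll\delta^{1/16}\sqrt z\qquad\text{whenever }z\le e^V\text{ and }z\le z'\le(1+2\delta)z .
\]
All pairs with $z'>1/\delta$ are covered by $O(V/\delta)$ intervals $[z_0,(1+4\delta)z_0]$ with $z_0\ge1/(2\delta)$. Let $I$ be a set of consecutive integers in one of these. By \eqref{eq:bonami} and H\"older's inequality,
\[
\E\Big(\sum_{n\in I}\mu^2(n)f(n)\Big)^4\le\Big(\sum_{n\in I}3^{\omega(n)}\Big)^2\le|I|^{3/2}\Big(\sum_{n\le2z_0}81^{\omega(n)}\Big)^{1/2}\ll|I|^{3/2}z_0^{1/2}V^{40}.
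\]
The exponent of $|I|$ exceeds $1$, so the chaining inequality \cite[Theorem~10.2]{Bi} applies. It bounds the probability that some partial sum within the interval exceeds $t$ by $O(t^{-4}(\delta z_0)^{3/2}z_0^{1/2}V^{40})$. Take $t=\delta^{1/16}\sqrt{z_0}$ and sum over the intervals. The total failure probability is $O(\delta^{1/4}V^{41})$. \qed

\end{document}
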